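\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{fullpage}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{claim}{Claim}
\newtheorem{conjecture}{Conjecture}
\newtheorem{question}{Question}

\begin{document}

\title{Linear and frugal coloring of planar graphs with large degree}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A proper vertex coloring is $k$-frugal if no color appears more than $k$ times in a neighborhood. It is linear if any two color classes induce a disjoint union of paths.

Raspaud and Wang asked in 2009 whether every planar graph of maximum degree $\Delta$ has a linear coloring with $\frac{\Delta}{2}+O(1)$ colors. Amini, Esperet and van den Heuvel conjectured in 2007 precise bounds for $k$-frugal colorings of planar graphs, with leading term $\frac{\Delta}{k}$ for even $k$ and $\frac{3\Delta}{3k-1}$ for odd $k$.

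We answer the question positively, and we prove the conjecture up to an absolute additive constant for all $k\geq2$. For odd $k\geq3$ and large $\Delta$ we prove it in full, with the optimal bound $\lfloor\frac{3\Delta-2}{3k-1}\rfloor+2$. For list coloring we obtain the optimal leading terms. All of these results hold for graphs with no $K_{3,t}$ minor.
\end{abstract}

\section{Introduction}

A proper vertex coloring of a graph $G$ is \emph{$k$-frugal} if every vertex has at most $k$ neighbors of each color~\cite{hmr}. We write $\chi_k(G)$ for the least number of colors in such a coloring, so $\chi_1(G)$ is the chromatic number of the square of $G$. A \emph{linear coloring}~\cite{yuster} is a $2$-frugal coloring with no two-colored cycle, and the corresponding parameter is $\mathrm{lc}(G)$. A vertex of maximum degree $\Delta(G)$ shows that $\mathrm{lc}(G)\geq\lceil\Delta(G)/2\rceil+1$. Raspaud and Wang asked whether planar graphs always come close to this bound.

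\begin{question}[Raspaud and Wang~\cite{rw}]\label{q:rw}
Is there a constant $C$ such that every planar graph $G$ satisfies $\mathrm{lc}(G)\leq\lceil\Delta(G)/2\rceil+C$?
\end{question}

The answer is positive when short cycles are excluded. For instance, Cranston and Yu~\cite{cy} obtained $C=4$ for girth at least $5$. For all planar graphs of large maximum degree $\Delta$, the best published bound we know is $0.9\Delta+5$, due to Li, Wang and Raspaud~\cite{lwr}.

The leading term was unknown even when two-colored cycles are permitted. Wegner~\cite{wegner} conjectured that $\chi_1(G)\leq\lfloor3\Delta/2\rfloor+1$ for planar graphs with $\Delta\geq8$. This was proved asymptotically by Havet, van den Heuvel, McDiarmid and Reed~\cite{hhmr}, and recently for all large $\Delta$~\cite{w26}. Its frugal counterpart is the following.

\begin{conjecture}[Amini, Esperet and van den Heuvel~\cite{aeh}]\label{conj:aeh}
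Every planar graph $G$ of maximum degree $\Delta\geq\max\{2k,8\}$ satisfies $\chi_k(G)\leq\lfloor\frac{\Delta-1}{k}\rfloor+3$ if $k$ is even, and $\chi_k(G)\leq\lfloor\frac{3\Delta-2}{3k-1}\rfloor+3$ if $k$ is odd.
\end{conjecture}

A bound of $\frac{5\Delta}{3k}+O(1)$ is derived in~\cite{aeh} from $L(k,1)$-labelings, and the labelings of~\cite{hhmr} improve it to $(1+o(1))\frac{3\Delta}{2k}$. See~\cite{bhjm} for recent work on small degrees. Throughout the paper, we set
\[
\beta_k=\frac1k\ \text{ for even $k$},\qquad\beta_k=\frac{3}{3k-1}\ \text{ for odd $k$}.
\]
A \emph{star coloring} is a proper coloring with no two-colored path on four vertices. In particular, a $2$-frugal star coloring is linear.

\begin{theorem}\label{thm:main}
For every $t\geq3$ there is a constant $C$ such that, for every $k\geq2$, every graph $G$ with no $K_{3,t}$ minor has a $k$-frugal star coloring with at most $\beta_k\Delta(G)+C$ colors.
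\end{theorem}

Planar graphs have no $K_{3,3}$ minor. Theorem~\ref{thm:main} therefore answers Question~\ref{q:rw}, and proves Conjecture~\ref{conj:aeh} for $k\geq2$ up to an additive constant independent of $k$. It also applies to every fixed surface. For odd $k$ we can find the exact bound.

\begin{theorem}\label{thm:odd}
For every $t\geq3$ and every odd $k\geq3$, every graph $G$ with no $K_{3,t}$ minor and sufficiently large maximum degree $\Delta$ satisfies $\chi_k(G)\leq\lfloor\frac{3\Delta-2}{3k-1}\rfloor+2$.
\end{theorem}

Wegner's planar graphs show that this is optimal. Take a triangle $uvw$ with edge multiplicities $\lfloor\Delta/2\rfloor$, $\lfloor\Delta/2\rfloor$ and $\lceil\Delta/2\rceil$, and subdivide every edge once, except for one copy of $uv$. Let $b=(3k-1)/2$, and consider a $k$-frugal coloring with $q$ colors. A color absent from $u,v,w$ covers at most $b$ of the $\lfloor3\Delta/2\rfloor-1$ new vertices. The colors of $u,v,w$ together cover at most $(k-1)+(k-1)+k=2b-1$ of them if they are distinct, and at most $k-1\leq b-1$ otherwise. In both cases
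\begin{equation}\label{eq:q}
(q-1)b\geq\lfloor3\Delta/2\rfloor,
\end{equation}
which is equivalent to $q\geq\lfloor\frac{3\Delta-2}{3k-1}\rfloor+2$.

Our starting point is the global argument of Bonamy, L\'ev\^eque and Pinlou~\cite{blp} for squares of sparse graphs. They identify an unbounded set of vertices with the edges of a bipartite multigraph, and color it all at once, with no color to spare, by a theorem of Borodin, Kostochka and Woodall~\cite{bkw}. Each of their vertices has a single neighbor of large degree, so the set can be colored last. Our vertices may have two such neighbors. We therefore identify \emph{all} the vertices with edges, color the multigraph \emph{first}, and then repair the resulting coloring of $G$.

Several other ingredients come from earlier work. Auxiliary multigraphs also appear in~\cite{aeh2,hhmr,w26}, and dense triangles are treated separately in~\cite{w26}, as they are here. The frugal edge colorings of Subsection~\ref{sect:glob} follow~\cite{hss,aeh}. The repair runs along an order of the kind introduced by Kierstead and Yang~\cite{ky}.

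We prove Theorem~\ref{thm:main} in Section~\ref{sect:main} and Theorem~\ref{thm:odd} in Section~\ref{sect:odd}. Section~\ref{sect:list} adapts the argument to lists.

\section{Proof of Theorem~\ref{thm:main}}\label{sect:main}

Let $G$ be a graph with no $K_{3,t}$ minor, with vertex set $V$ and maximum degree $\Delta$. A greedy coloring of its square is a $1$-frugal star coloring with at most $\Delta^2+1$ colors. We may thus assume that $\Delta$ is large in terms of $t$.

Subsection~\ref{sect:def} defines the multigraph, and Subsection~\ref{sect:loc} describes the constraints that it does not record. We color the multigraph in Subsection~\ref{sect:glob} and repair the coloring in Subsection~\ref{sect:rules}.

\subsection{Terminology and notation}\label{sect:def}

In a graph with linearly ordered vertices, $z$ is \emph{weakly $r$-reachable} from $v$ if $z$ is the smallest vertex of some walk of length at most $r$ from $v$ to $z$.

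\begin{theorem}[\cite{ky,hoqrs}]\label{thm:wcol}
For every graph $J$ and every $r$, there is a constant $c_0$ such that the vertices of any graph with no $J$ minor can be ordered so that at most $c_0$ vertices are weakly $r$-reachable from each vertex.
\end{theorem}

A \emph{heavy triangle} is a set of three vertices, not necessarily adjacent, any two of which have at least $\Delta/2-\sqrt\Delta$ common neighbors in $G$. Any three vertices have fewer than $t$ common neighbors. A vertex in two heavy triangles would thus have degree at least $3(\Delta/2-\sqrt\Delta)-3t>\Delta$, so heavy triangles are disjoint. They matter only in Section~\ref{sect:odd}, but we prepare for them now.

Let $G^+$ be obtained from $G$ by adding all missing edges inside each heavy triangle, and attaching two new vertices of degree one, called \emph{leaves}, to each vertex of $V$. Leaves will never be colored. Unless stated otherwise, neighborhoods are taken in $G^+$, and $N[v]$ is the closed neighborhood of $v$. Given an order of $G^+$, let $W(v)$ be the set of vertices weakly $4$-reachable from $v$.

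\begin{lemma}\label{lem:order}
There are an integer $c=c(t)$ and an order $<$ of $G^+$ with the following properties.
\begin{enumerate}
\item[(a)] Every leaf precedes its neighbor, and the vertices of each heavy triangle are consecutive.
\item[(b)] Every vertex $v$ satisfies $|W(v)|\leq c$.
\item[(c)] For distinct $u,v,z$, at most $c$ common neighbors of $u$ and $v$ are within distance $3$ of $z$ in $G^+-\{u,v\}$.
\item[(d)] For distinct $u,v$, the common neighbors of $u$ and $v$ can be listed so that any two within distance $2$ in $G^+-\{u,v\}$ are at most $c$ places apart.
\end{enumerate}
\end{lemma}

\begin{proof}
Apply Theorem~\ref{thm:wcol} to $G$ with $r=10$, and let $\prec$ be the resulting order. Partition $V$ into \emph{blocks}, namely the heavy triangles and singletons. The \emph{key} of a block, of its vertices and of their leaves is the $\prec$-smallest vertex of the block. At most nine vertices share a key. List the blocks by increasing key, each immediately preceded by its leaves. This order satisfies (a).

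Let $z\in W(v)$ have key $z^*$, and take a path witnessing that $z\in W(v)$. Replace any end that is a leaf by its neighbor, and extend the path to $z^*$ by at most one edge. Then replace each edge not in $G$ by a path of length two in $G$ whose middle vertex is $\prec$-larger than one of its ends. This is possible because a vertex has at most $c_0$ neighbors in $G$ that are $\prec$-smaller. We obtain a walk of length at most $10$ in $G$ whose $\prec$-smallest vertex is $z^*$. It starts at $v$, or at the neighbor of $v$ if $v$ is a leaf. Hence $|W(v)|\leq9c_0$.

For (c) and (d) we may assume $u,v\in V$, since otherwise they have at most one common neighbor. Fix a root in $G-\{u,v\}$, and call \emph{layer $i$} the set of vertices at distance $i$ from it in that graph. A layer contains fewer than $t$ common neighbors of $u,v$ in $G$, as otherwise contracting the previous layers gives a $K_{3,t}$ minor. It thus contains at most $t+3$ common neighbors in $G^+$. Moreover, the distance between two vertices of $V$ in $G-\{u,v\}$ is at most twice their distance in $G^+-\{u,v\}$.

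Taking $z$ as the root gives (c) with the bound $7(t+3)$. If $z$ is a leaf, use its neighbor instead; there is nothing to prove when that neighbor is $u$ or $v$. For (d), choose a root in each component, and list the common neighbors by component and then by layer. This gives the bound $5(t+3)$.
\end{proof}

For $x\in V$, let $p(x)<p'(x)$ be the two smallest neighbors of $x$. They precede $x$ by Lemma~\ref{lem:order}(a). We call them the \emph{first} and \emph{second parent} of $x$, call $x$ their \emph{child}, and write $P(x)=\{p(x),p'(x)\}$.

Let $H$ be the multigraph on $V(G^+)$ with one edge $p(x)p'(x)$ for each $x\in V$. We identify this edge with $x$. Note that $\Delta(H)\leq\Delta+2$. For $h<w$, the \emph{bunch} $B(h,w)$ is the set of vertices with parents $h$ and $w$. Each bunch is listed as in Lemma~\ref{lem:order}(d), and \emph{intervals} of a subset of a bunch refer to this listing.

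A vertex $y\neq x$ is \emph{near} $x$ if it is within distance $2$ of $x$ in $G^+-P(x)$. A vertex $x\in V$ is \emph{regular} if every vertex within distance $3$ of $x$ in $G^+-P(x)$ comes after $p'(x)$.

Two distinct vertices $x,y\in V$ \emph{conflict} if some $v\in N[x]\cap N[y]$ is not a parent of both. Adjacent vertices conflict, as we may take $v=x$. Let $F(v)$ be the set of vertices in $N[v]\cap V$ that are not children of $v$.

\subsection{Local structure}\label{sect:loc}

\begin{lemma}\label{lem:good}
Suppose that $V$ is colored so that conflicting vertices have distinct colors and each vertex has at most $k$ children of each color. Then this is a $k$-frugal star coloring of $G$.
\end{lemma}

\begin{proof}
The coloring is proper. If a color appears more than once among the neighbors of $v$, then all these neighbors are children of $v$. So the coloring is $k$-frugal. In a two-colored path $x_1x_2x_3x_4$, each of $x_2,x_3$ would be a parent of the other, but parents precede their children.
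\end{proof}

Set $f=c+c^3$ and $d=c(f+1)$.

\begin{lemma}\label{lem:local}
The following hold.
\begin{enumerate}
\item[(a)] Every vertex $v$ satisfies $|F(v)|\leq f$, and is the second parent of at most $c$ nonempty bunches.
\item[(b)] The conflicts can be oriented so that every vertex has at most $d$ out-neighbors.
\item[(c)] If $x,y\in V$ are within distance $2$ and $p(y)\leq p(x)$, then $p(y)\in W(p(x))$.
\item[(d)] In each bunch, at most $c^2$ vertices are not regular.
\item[(e)] Let $x\in B(h,w)$ be regular, and let $y\notin F(h)\cup F(w)$ conflict with $x$. Then $y$ is near $x$, and $(p(y),p'(y))\geq(h,w)$ in lexicographic order.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) Let $y\in F(v)$. If $y\leq v$, then $y\in W(v)$. Otherwise both parents of $y$ precede $v$, so they lie in $W(v)$. There are at most $c^2$ such pairs, and each accounts for at most $c$ vertices $y$ by Lemma~\ref{lem:order}(c). Finally, if $B(h,v)\neq\emptyset$, then $h\in W(v)$.

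(b) Let $x<y$ conflict through $v$. If $v\geq x$, then $x\in W(y)$, and we orient the conflict towards $x$. Otherwise $v\in W(x)\cap W(y)$, and we orient it towards an end that lies in $F(v)$. The out-neighbors of a vertex $z$ then belong to $W(z)\cup\bigcup_{v\in W(z)}F(v)$.

(c) Take $v\in N[x]\cap N[y]$. The smallest of $p(x),x,v,y,p(y)$ is $p(y)$.

(d) If $x\in B(h,w)$ is not regular, take a shortest path in $G^+-\{h,w\}$ from $x$ to a vertex $z<w$. Adding the edge $wx$ shows that $z\in W(w)$. Each such $z$ accounts for at most $c$ vertices $x$ by Lemma~\ref{lem:order}(c).

(e) Let $v$ witness the conflict. If $v\in\{h,w\}$ then $y\in F(v)$, and if $y\in\{h,w\}$ then $y\in F(y)$. Both are excluded, so $y$ is near $x$. Since $x$ is regular, every neighbor of $y$ other than $h$ and $w$ comes after $w$.
\end{proof}

We fix an orientation as in (b). It implies that any subset of $V$ has a \emph{greedy order}, in which each vertex conflicts with at most $2d$ earlier ones.

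\subsection{Global structure}\label{sect:glob}

Let $X\subseteq V$, and give each $x\in X$ a list $L(x)$. Give each vertex $v$ of $G^+$ an integer \emph{capacity} $\kappa(v)$ with $1\leq\kappa(v)\leq k$. A \emph{plan} is a choice of $\varphi(x)\in L(x)$ for all $x\in X$ such that:
\begin{itemize}
\item each vertex $v$ has at most $\kappa(v)$ children in $X$ of each color;
\item for each bunch $B$, the set $B\cap X$ splits into at most $k$ intervals, none of which repeats a color.
\end{itemize}
Outside Section~\ref{sect:odd}, we always take $X=V$ and $\kappa\equiv k$. We use two known results to find plans. The first extends Galvin's theorem~\cite{galvin}.

\begin{theorem}[Borodin, Kostochka and Woodall~\cite{bkw}]\label{thm:bkw}
A bipartite multigraph can be properly edge colored from any lists with $|L(uv)|\geq\max\{\deg u,\deg v\}$. Any loopless multigraph of maximum degree $D$ can be properly edge colored from any lists of size $\lfloor3D/2\rfloor$.
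\end{theorem}

\begin{theorem}[Beck and Fiala~\cite{bf}]\label{thm:bf}
Let $\mathcal S$ be a family of subsets of a finite set, with each element in at most three members. For every $\theta\in[0,1]$ there is a set $Z$ such that $\bigl||Z\cap S|-\theta|S|\bigr|\leq3$ for all $S\in\mathcal S$.
\end{theorem}

Apply Theorem~\ref{thm:bf} to the bunches of a submultigraph of $H$ and to the sets of edges at each vertex. It splits the edges into $H_1$ and $H_2$, where $H_2$ receives a fraction $\theta$ of every degree and every multiplicity, up to an additive error of $3$. We call this a \emph{$\theta$-split}.

\begin{lemma}\label{lem:even}
Let $j$ be even, and let $H'\subseteq H$ have maximum degree at most $D$ and lists of size at least $\lceil D/j\rceil$. Its edges can be colored from their lists so that each color appears at most $j$ times at each vertex, and each bunch of $H'$ splits into at most $j$ intervals with no repeated color.
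\end{lemma}

\begin{proof}
Orient $H'$ so that in-degree and out-degree differ by at most one at each vertex. By exchanging parallel edges, we may assume that in each bunch the edges of either direction form an interval.

At each vertex, list the outgoing edges bunch by bunch, and cut this list into $j/2$ segments of length at most $\lceil D/j\rceil$. Do the same for the incoming edges. Replace the vertex by one copy for each segment. Every edge now joins an outgoing copy to an incoming copy, so the multigraph is bipartite. We color it by Theorem~\ref{thm:bkw}.

Each vertex has $j$ copies, so it sees each color at most $j$ times. The outgoing segments cut each bunch into at most $j$ intervals, and the edges of one interval share an end.
\end{proof}

\begin{lemma}\label{lem:plan}
If $X=V$, $\kappa\equiv k\geq2$ and all lists have size at least $\beta_k\Delta+6$, then there is a plan.
\end{lemma}

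\begin{proof}
For even $k$, apply Lemma~\ref{lem:even} to $H$. For odd $k$, take a $\theta$-split of $H$ with $\theta=\frac{2}{3k-1}$. By exchanging parallel edges, assume that $H_2$ takes an initial interval of each bunch. We have
\[
\Delta(H_1)\leq(k-1)\beta_k(\Delta+2)+3,\qquad\Delta(H_2)\leq\tfrac23\beta_k(\Delta+2)+3.
\]
Color $H_1$ by Lemma~\ref{lem:even} with $j=k-1$, and color $H_2$ properly by Theorem~\ref{thm:bkw}.
\end{proof}

\subsection{Coloring rules}\label{sect:rules}

Fix a plan $\varphi$, and let $\lambda\geq1$ be such that all capacities are at least $k/\lambda$. We start with $V$ uncolored, and we never change a color once it is given. A color is \emph{full at $v$} if at least $\kappa(v)$ children of $v$ currently have it. It is \emph{allowed} for $x$ if it is full at neither parent of $x$ and appears on no vertex that conflicts with $x$.

We go through the vertices $h$ of $G^+$ in increasing order. \emph{Step $h$} applies three rules in turn.

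\begin{itemize}
\item Rule $R_1$. Examine the vertices $x\in X$ with $p(x)=h$, by increasing $p'(x)$. If $\varphi(x)$ is allowed, give it to $x$. If $\varphi(x)$ is full at $h$, then $x$ is \emph{dropped}. Otherwise $x$ is \emph{waiting}.
\item Rule $R_2$. While some waiting vertex has an allowed color in its list, give it such a color and call it \emph{moved}. Then drop the vertices that are still waiting.
\item Rule $R_3$. Optionally, color some uncolored vertices $x\in V$ with $p(x)\leq h$, subject to two conditions. If $p'(x)>h$, the color must belong to no list. No vertex may have more than $2k$ children of one color.
\end{itemize}

Rule $R_3$ is used only in Section~\ref{sect:odd}. A dropped vertex still counts as dropped if $R_3$ colors it.

\begin{lemma}\label{lem:rules}
There is an integer $A=A(t,\lambda)$ such that the following hold, however $R_3$ is used.
\begin{enumerate}
\item[(a)] If all lists are equal, then every vertex has at most $Ak$ dropped children.
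\item[(b)] If $\kappa\equiv k$ and all lists have size at least $(\Delta+2)/k+s$, where $s\geq2d$, then every vertex has at most $A(k+\Delta/s)$ dropped children.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $m(v)$ be the current number of moved vertices with second parent $v$. Set $K=c^2+2c+2f$, $M=2^cK$ and $M'=d+\lambda M$.

\begin{claim}\label{cl:full}
At any time, at most $m(v)$ children of $v$ have found their planned color full at $v$ when examined by $R_1$.
\end{claim}

\begin{proof}
All these examinations take place before $R_2$ is applied in Step $v$. Until then, a child of $v$ that has a color from some list either received it by $R_1$, or was moved and has second parent $v$. Suppose that $j\geq1$ children with planned color $\alpha$ found it full at $v$. By the definition of a plan, at most $\kappa(v)-j$ children receive $\alpha$ by $R_1$. So at least $j$ of the vertices counted by $m(v)$ have color $\alpha$. We conclude by summing over $\alpha$.
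\end{proof}

\begin{claim}\label{cl:wait}
In each bunch, at most $Mk$ vertices ever wait. In each step, $R_1$ drops at most $Mk$ vertices.
\end{claim}

\begin{proof}
When $x\in B(h,w)$ is examined, every colored vertex $y$ satisfies $(p(y),p'(y))\leq(h,w)$. By Lemma~\ref{lem:local}(e), $x$ can only wait for one of four reasons.
\begin{enumerate}
\item \emph{It is not regular.} This concerns at most $c^2$ vertices.
\item \emph{A vertex of $B(h,w)\cap X$ near $x$ has the same planned color.} Then $x$ is within $c$ places of a cut between two intervals of the plan. This concerns at most $2ck$ vertices.
\item \emph{Its planned color appears on $F(h)\cup F(w)$.} This concerns at most $2fk$ vertices.
\item \emph{Its planned color is full at $w$.} This concerns at most $m(w)$ vertices, by Claim~\ref{cl:full}.
\end{enumerate}
So at most $Kk+m(w)$ vertices of $B(h,w)$ wait, where $m(w)$ is evaluated at the start of Step $h$. The quantity $Kk+m(w)$ therefore at most doubles in that step. It changes in at most $c$ steps by Lemma~\ref{lem:local}(a), so it never exceeds $Mk$. The second statement follows from Claim~\ref{cl:full} with $v=h$.
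\end{proof}

\begin{claim}\label{cl:drop}
The set $Y$ of vertices dropped by $R_2$ in Step $h$ has size at most $4cM'k$ in case (a), and at most $4cM'\Delta/s$ in case (b).
\end{claim}

\begin{proof}
Consider the moment when $Y$ is dropped. Let $Z$ be the set of colored vertices whose first parent is in $W(h)$, and let $n_\alpha$ be the number of them with color $\alpha$. Then $n_\alpha\leq2ck$ and $|Z|\leq c(\Delta+2)$. By Lemma~\ref{lem:local}(c), $Z$ contains every colored vertex within distance $2$ of $Y$.

For $x\in Y$, let $Q(x)$ be the set of colors of $L(x)$ that are not full at $h$. None of them is allowed for $x$, and at most $d$ of them appear on out-neighbors of $x$. Each of the others appears on an in-neighbor of $x$ or is full at $p'(x)$.

Fix a color $\alpha$. At most $dn_\alpha$ vertices of $Y$ have an in-neighbor of color $\alpha$. If $\alpha$ is full at $w=p'(x)$ for some $x\in Y$, then $w$ has at least $k/\lambda$ children of color $\alpha$. These lie in $Z$, and $w$ is their second parent since $w>h$. There are thus at most $\lambda n_\alpha/k$ such vertices $w$. Each is a parent of at most $Mk$ vertices of $Y$, by Claim~\ref{cl:wait}. With $Q=\bigcup_{x\in Y}Q(x)$, we obtain
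\begin{equation}\label{eq:count}
\sum_{x\in Y}\bigl(|Q(x)|-d\bigr)\leq M'\sum_{\alpha\in Q}n_\alpha.
\end{equation}

In case (b), each $Q(x)$ has size at least $s$. So \eqref{eq:count} gives $|Y|s/2\leq M'c(\Delta+2)$, as required.

In case (a), assume $Y\neq\emptyset$ and let $L_0$ be the common list. Then $Q(x)=Q$ for all $x\in Y$. Since a plan exists, $h$ has at most $\kappa(h)|L_0|$ children in $X$. At least $\kappa(h)(|L_0|-|Q|)$ children of $h$ have a color of $L_0$, and they all lie in $X\setminus Y$. Hence $|Y|\leq k|Q|$. If $|Q|\leq2d$, we are done. Otherwise \eqref{eq:count} gives $|Y||Q|/2\leq2ckM'|Q|$.
\end{proof}

By Claim~\ref{cl:wait}, each bunch contains at most $2Mk$ dropped vertices. So a vertex is the second parent of at most $2cMk$ dropped vertices. It is the first parent of at most $Mk+|Y|$ of them, with $Y$ as in Claim~\ref{cl:drop}. We may take $A=\lceil(2c+1)M+4cM'\rceil$.
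\end{proof}

We can now prove Theorem~\ref{thm:main}. Give every vertex the same list of $\lceil\beta_k\Delta\rceil+6$ colors, take a plan from Lemma~\ref{lem:plan}, and apply the rules without $R_3$. Here $\lambda=1$, so $A$ depends only on $t$.

Color the dropped vertices in a greedy order with $2d+2A+1$ new colors. Conflicts exclude at most $2d$ of these colors. By Lemma~\ref{lem:rules}(a), at most $A$ of them are full at each parent. So some new color is always allowed, and Lemma~\ref{lem:good} completes the proof.\qed

\section{Proof of Theorem~\ref{thm:odd}}\label{sect:odd}

Let $k=2\ell+1\geq3$, $b=3\ell+1$ and $q=\lfloor\frac{3\Delta-2}{3k-1}\rfloor+2$. Then \eqref{eq:q} holds and $q=\beta_k\Delta+O(1)$. From now on, implicit constants may depend on $t$ and $k$. We keep the notation of Section~\ref{sect:main}.

Away from heavy triangles, the plan will save enough colors to pay for the dropped vertices. Inside a heavy triangle, we count the colors exactly.

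\subsection{The plan}

A vertex $x$ is \emph{postponed for} a heavy triangle $T$ if $P(x)\subset T$ and every vertex within distance $3$ of $x$ in $G^+-P(x)$ comes after all of $T$. Let $X$ be the set of vertices of $V$ that are not postponed.

Let $u<v$ be in $T$. Their common neighbors outside $B(u,v)$ lie in $F(u)\cup F(v)$. A member of $B(u,v)\cap X$ is either not regular, or within distance $3$ of the third vertex of $T$ in $G^+-\{u,v\}$. So $B(u,v)$ contains at least $\Delta/2-\sqrt\Delta-2f-c^2-c$ postponed vertices. It follows that each vertex of $T$ has only $O(\sqrt\Delta)$ neighbors that are not postponed for $T$.

Set $\kappa(v)=1$ if $v$ is in a heavy triangle, and $\kappa(v)=k$ otherwise. Let $A=A(t,k)$ be given by Lemma~\ref{lem:rules}. Declare $cAk+2c^2+1$ of the $q$ colors \emph{spare}, and let $L_0$ be the set of the others. Thus $|L_0|=\beta_k\Delta-O(1)$.

\begin{theorem}[Goldberg~\cite{goldberg}; see~\cite{sstf}]\label{thm:gold}
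If a loopless multigraph has maximum degree at most $D$ and any three vertices span at most $\tau$ edges, then its chromatic index is at most $\max\{\tau,(5D+2)/4\}$.
\end{theorem}

\begin{lemma}\label{lem:oddplan}
There is a plan for $X$ and $\kappa$ with all lists equal to $L_0$.
\end{lemma}

\begin{proof}
Let $H_0$ be obtained from $H$ by deleting the vertices of all heavy triangles. Among any three vertices of $H_0$, some two are joined by fewer than $\Delta/2-\sqrt\Delta$ edges. The three vertices thus span at most $3\Delta/2-\sqrt\Delta+2$ edges.

Take a $\theta$-split of $H_0$ with $\theta=\frac{2}{3k-1}+\Delta^{-2/3}$. Then $\Delta(H_1)\leq(k-1)\beta_k\Delta-\Delta^{1/3}+O(1)$, so Lemma~\ref{lem:even} with $j=k-1$ colors $H_1$ from $L_0$. In $H_2$, the maximum degree is at most $(\frac23+o(1))\beta_k\Delta$, and any three vertices span at most $\beta_k\Delta-\Omega(\sqrt\Delta)$ edges. So Theorem~\ref{thm:gold} colors $H_2$ properly from $L_0$.

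Each remaining edge of $X$ has an end in a heavy triangle. We color these edges greedily, respecting the capacities. At most $(\Delta+2)/k+O(\sqrt\Delta)$ colors are excluded each time, which is less than $|L_0|$ since $\beta_k>1/k$.

Finally, permute the colors within each bunch. Put first one copy of each color that occurs, then a second copy of each color that occurs at least twice, and so on. This gives at most $k$ intervals with no repeated color.
\end{proof}

\subsection{Dropped and postponed vertices}

We apply the rules to this plan. In Step $h$, Rule $R_3$ first gives spare colors to the vertices just dropped. If $h$ is the last vertex of a heavy triangle, it then colors the vertices postponed for that triangle. We maintain the following property.
\begin{quote}
$(*)$ The partial coloring is proper in $G^+$. If $z$ is not a parent of a colored postponed vertex, then $z$ has at most $\kappa(z)$ neighbors of each color.
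\end{quote}
Giving an allowed color $\alpha$ to a vertex $x$ preserves $(*)$. Indeed, if a neighbor $z$ of $x$ has other neighbors of color $\alpha$, then $z$ is a parent of all of them and of $x$, and $\alpha$ was not full at $z$.

\begin{lemma}\label{lem:spare}
Each vertex $x$ dropped in Step $h$ has an allowed spare color when its turn comes.
\end{lemma}

\begin{proof}
Spare colors appear only on dropped and postponed vertices. By Lemma~\ref{lem:local}(c), only those with first parent in $W(h)$ matter. At most $cAk$ of these are dropped, by Lemma~\ref{lem:rules}(a).

The postponed ones lie in at most $2c$ bunches. If such a vertex $y$ is colored, then both its parents precede $h$, so they are not in $N[x]$. Hence $y$ can exclude a color for $x$ only if it is within distance $2$ of $x$ in $G^+-P(y)$. By Lemma~\ref{lem:order}(c), this holds for at most $c$ vertices in each bunch. In total, at most $cAk+2c^2$ spare colors are excluded.
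\end{proof}

\begin{lemma}\label{lem:triangle}
Let $h$ be the last vertex of a heavy triangle $T$. At the end of Step $h$, the vertices postponed for $T$ can be colored so that $(*)$ is preserved and each vertex of $T$ has at most $k$ neighbors of each color in $G$.
\end{lemma}

\begin{proof}
Write $T=\{u_1,u_2,u_3\}$, and let $e$ be the number of edges of $G$ inside $T$. Let $B_i$ be the set of postponed vertices with parents $T\setminus\{u_i\}$. Let $N_i$ be the set of neighbors of $u_i$ in $G$ that are neither in $T$ nor postponed for $T$. Set $\sigma=\sum_i|N_i|=O(\sqrt\Delta)$. Summing the three degrees gives
\begin{equation}\label{eq:deg}
\textstyle\sum_i|B_i|\leq\lfloor3\Delta/2\rfloor-e-\lfloor\sigma/2\rfloor.
\end{equation}
At this moment, the colored vertices are exactly those with first parent at most $h$, except for $B_1\cup B_2\cup B_3$. So each set $T\cup N_i$ is colored, and by $(*)$ it has no repeated color.

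We first choose a multiset of $|B_i|$ colors for each $B_i$.
\begin{itemize}
\item The color of $u_i$ gives $k$ copies to $B_i$ if $u_i$ is isolated in $G[T]$, and $k-1$ copies otherwise.
\item Each of the other $q-3$ colors gives $\ell$ copies to each of $B_1,B_2,B_3$.
\item If one of these $q-3$ colors appears on exactly one set $N_i$, it gives one more copy to $B_i$. If it appears on none, it has one \emph{free} copy, which may go to any $B_i$.
\end{itemize}
However the free copies are distributed, each $u_i$ has at most $k$ neighbors of each color in $G$, and none of its own color.

At most $e+1$ vertices of $G[T]$ are not isolated, and at most $\lfloor\sigma/2\rfloor$ colors appear on more than one $N_i$. The total number of copies is therefore at least
\[
3k-(e+1)+(q-3)b-\lfloor\sigma/2\rfloor=(q-1)b-e-\lfloor\sigma/2\rfloor.
\]
By \eqref{eq:q} and \eqref{eq:deg}, this is at least $\sum_i|B_i|$. On the other hand, the number of non-free copies given to $B_i$ is at most
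\[
\ell q+k+\sigma=\tfrac{3\ell}{6\ell+2}\Delta+O(\sqrt\Delta)<|B_i|.
\]
So we can complete each multiset with free copies to size exactly $|B_i|$.

It remains to place these colors on $B_i$. Let $y$ be near some $x\in B_i$. By the definition of a postponed vertex, every vertex of $N[y]\setminus P(x)$ comes after $T$. Hence if $y$ is postponed for $T$, then $y\in B_i$. If $y$ is already colored, then $p(y)\in P(x)$, so $y\in N_j$ for some $j\neq i$. We can thus treat the three sets separately, and for $B_i$ only the set $Z=B_i\cup\bigcup_{j\neq i}N_j$ matters. By Lemma~\ref{lem:order}(c), each vertex of $Z$ is near at most $c$ members of $B_i$.

A \emph{clash} is a pair of vertices of the same color, one in $B_i$ and the other near it. Place the colors so as to minimize the number of clashes. Suppose that $x\in B_i$, of color $\alpha$, is in a clash. At most $k(\sigma+c)$ members of $B_i$ have a color that appears near $x$. At most $(k+2)c$ members of $B_i$ have a vertex of color $\alpha$ near them. Since $|B_i|=\Delta/2-O(\sqrt\Delta)$, some $x'\in B_i$ is of neither kind. After exchanging the colors of $x$ and $x'$, neither is in a clash, which contradicts minimality.

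So each $x\in B_i$ differs in color from its parents and from all vertices near it. The coloring stays proper, and for each neighbor $z\notin P(x)$ of $x$, the color of $x$ appears only once around $z$. This preserves $(*)$.
\end{proof}

Both conditions of Rule $R_3$ are met. Spare colors belong to no list, and postponed vertices are colored only when both their parents are at most $h$. A vertex has at most $k+1\leq2k$ children of one color, where the extra one accounts for the edges of $G^+$ inside a heavy triangle.

At the end, all of $V$ is properly colored with $q$ colors. The coloring of $G$ is $k$-frugal by Lemma~\ref{lem:triangle} at the vertices of heavy triangles, and by $(*)$ at all other vertices. This proves Theorem~\ref{thm:odd}.\qed

\section{List frugal coloring}\label{sect:list}

Lemma~\ref{lem:plan} holds for arbitrary lists, but lists provide no new colors for the dropped vertices. We reserve colors at random instead, in the manner of Molloy and Reed~\cite{mr}.

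\begin{theorem}\label{thm:list}
For every $t\geq3$ and $k\geq2$ there is a constant $C'$ such that every graph with no $K_{3,t}$ minor and sufficiently large maximum degree $\Delta$ has a $k$-frugal star coloring from any lists of size at least $\beta_k\Delta+C'\Delta^{2/3}$.
\end{theorem}

\begin{proof}
We may assume that all lists have size exactly $\lceil\beta_k\Delta+C'\Delta^{2/3}\rceil$, which lies between $\Delta/k$ and $\Delta$. With $A=A(t,1)$, set
\[
U=A(k+\Delta^{1/3}),\qquad j=\lceil3d+2U\rceil+1,\qquad\rho=\sqrt{2jk/\Delta}.
\]
Each vertex of $G^+$ \emph{reserves} each color independently with probability $\rho$. Call $x\in V$ \emph{bad} if fewer than $j$ colors of $L(x)$ are reserved by both its parents, or more than $4\rho\Delta$ are reserved by at least one. The two expectations are at least $2j$ and at most $2\rho\Delta$, respectively. By Chernoff's bound, $x$ is bad with probability $\exp(-\Omega(\Delta^{1/3}))$. This event is mutually independent of the events for vertices sharing no parent with $x$, hence of all but $2(\Delta+2)$ of them. By the Lov\'asz Local Lemma, there is an outcome with no bad vertex.

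Let $S(x)$ consist of $j$ colors of $L(x)$ reserved by both parents of $x$. Remove from $L(x)$ all colors reserved by a parent of $x$, and the sets $S(y)$ of all out-neighbors $y$ of $x$. This removes at most $4\rho\Delta+dj=O(\Delta^{2/3})$ colors, with an implicit constant independent of $C'$. For large $C'$, at least $\beta_k\Delta+6+\Delta^{2/3}$ colors remain. Take a plan for the reduced lists by Lemma~\ref{lem:plan}, and apply the rules without $R_3$. By Lemma~\ref{lem:rules}(b) with $s=\Delta^{2/3}$, every vertex has at most $U$ dropped children.

Now color each dropped vertex $x$ from $S(x)$, in a greedy order. No color of $S(x)$ was given by the rules to an in-neighbor of $x$ or to a child of a parent of $x$. We must avoid at most $d$ colors on out-neighbors, $2d$ on earlier conflicting dropped vertices, and $2U$ on dropped children of the parents of $x$. So some color of $S(x)$ is allowed, and Lemma~\ref{lem:good} applies.
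\end{proof}

In particular, planar graphs have linear colorings from lists of size $\frac{\Delta}{2}+O(\Delta^{2/3})$.

\section{Conclusion}

We answered Question~\ref{q:rw}, and determined the maximum of $\chi_k$ over planar graphs of maximum degree $\Delta$ for odd $k\geq3$ and large $\Delta$. Our constants are very large, and we did not try to reduce them. For even $k$, and for small $\Delta$, we have proved Conjecture~\ref{conj:aeh} only up to an additive constant.

The even case differs from the odd one in that the constant must depend on $t$, even for large $\Delta$. Take two vertices $u,v$ with $\Delta-s$ common neighbors, add a clique on $2s$ further vertices, and join half of it to $u$ and the other half to $v$. The genus of this graph is bounded in terms of $s$. In a $k$-frugal coloring with $q$ colors, the common neighbors avoid the color of $u$, and use each color of the clique at most $k-1$ times. Hence $\Delta-s\leq k(q-1)-(2s-1)$, that is, $q\geq(\Delta+s-1)/k+1$. A proof of Conjecture~\ref{conj:aeh} for even $k$ must therefore use more about planarity than we do.

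The loss in Theorem~\ref{thm:list} comes from the reserved colors and from case (b) of Lemma~\ref{lem:rules}. We do not know whether it is necessary.

\begin{question}
Is there a constant $C$ such that every planar graph $G$ has a linear coloring from any lists of size $\lceil\Delta(G)/2\rceil+C$?
\end{question}

\end{document}
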